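\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,fullpage}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{fact}{Fact}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\newcommand{\bad}{{\mathfrak b}}
\newcommand{\good}{{\mathfrak g}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ee}{\mathrm e}
\newcommand{\ra}{r_{aut}}
\newcommand{\rb}{r_{bnd}}

\begin{document}

\title{A Short Proof of the Groupthink Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Harel, Mossel, Strack and Tamuz that
myopic Bayesian agents who repeatedly observe one another's actions learn at a
speed that is bounded independently of their number. We obtain the same
constant, for the same signals and payoffs, in every late period. The proof
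needs no rate functions and no fixed point analysis. It restarts a random walk
once, in a period in which a wrong consensus is relatively easy to break.

\medskip
\noindent{\bf JEL}: D83.
\end{abstract}

\maketitle

\section{Introduction}

How much does a Bayesian agent gain from watching many others act, period after
period? \citet{hmst} show that the gain is limited. However large the group, the
probability of a mistake decays no faster than a fixed exponential. With normal
signals, the group is eventually outperformed by four agents who pool their
signals.

Their proof estimates the probability of \emph{rational groupthink}, a lasting
consensus on the wrong action. An agent conforms as long as her private
evidence, a random walk, stays below a threshold. The difficulty is that the
threshold depends in turn on the probability of conforming. They resolve this
circularity by finding the asymptotic slope of the thresholds. This takes
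Fenchel conjugates of cumulant generating functions, a sample path large
deviation theorem, a fixed point equation, and a convexity bound on its solution.

We show that there is no need to find the thresholds. Compare them with a
straight line, and pick the period in which they are lowest relative to it. A low
threshold in that period means that conforming until then is not too unlikely.
Afterwards the thresholds rise at least as fast as the line, so conforming from
then on is not too unlikely either. The theorem follows by multiplying these two
estimates. A suitable line comes from mixing the two signal distributions in
explicit proportions. The only limit theorems we use are the law of large numbers
and the convergence of nonnegative martingales.

\subsection*{Related Literature}

Later papers bound the speed of learning by other arguments, and cover networks
and non-myopic behavior, which we do not. \citet{hst} assume bounded likelihood
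ratios and obtain a larger constant, twice the largest absolute log-likelihood
ratio of a signal. \citet{brandl} allows arbitrary strategies and gives a short
proof of a bound of the same form for the slowest agent. With a longer argument
he reaches the constant of \citet{hmst}, still for bounded likelihood ratios. Both
papers thus exclude normal signals, and both bound the probability of a mistake
in infinitely many periods rather than in all late ones.\footnote{For arbitrary
strategies the stronger conclusion is false. If agents act on their own signals
in odd periods and follow the previous majority in even periods, then their rate
along the even periods grows linearly with the size of the group.}
\citet{liu} finds the exact rate for symmetric binary signals, using exponential
tilting and the fixed point equation. \citet{rospuskova} bounds the speed of
learning from below.

We borrow several ideas. The groupthink event and its decomposition into
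independent threshold events are due to \citet{hmst}. \citet{brandl} and
\citet{liu} fix a history that is eventually correct in one state and evaluate it
in the other, and the countability step in our Lemma~\ref{lem:history} appears in
\citet[\S5.1]{liu}. Lemma~\ref{lem:walk} is the change of measure argument of
\citet{cramer}, with a mixture in place of an exponential tilt. Cutting a path at
its minimum relative to a line is a classical device, familiar from the cycle
lemma \citep{dm}. To our knowledge, applying it to the thresholds is new.

\section{Leading Example: Normal Signals}

This section is informal and is not used in the proof. Suppose that agents want
to match the state, and that signals are normal with mean $\pm1$ and variance
$\sigma^2$. In the good state, an agent's private log-likelihood ratio drifts
upward at speed $D=2/\sigma^2$. Let $w_t$ be the probability that her signals
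nevertheless keep her in a wrong consensus for $t$ periods. With $n$ agents, the
consensus has probability $w_t^n$.

Each agent who conforms provides evidence of about $\log(1/w_t)$ for the bad
state, so leaving the consensus takes private evidence of about
$(n-1)\log(1/w_t)$. Put $\kappa=D/(n+1)$. While $w_t$ decays faster than
$\ee^{-\kappa t}$, the threshold rises with slope at least $(n-1)\kappa$. But if a
fraction $1/(n+1)$ of an agent's signals look as they would in the bad state,
then her drift is only $(n-1)\kappa$, and the probability of this decays at rate
at most $\kappa$. So $w_t$ cannot decay faster than $\ee^{-\kappa t}$ for long,
and we expect the rate of the consensus to be at most $n\kappa<D$.

\section{Setup}

We use the model of \citet{hmst}. There are $n\geq2$ agents. In each period
$t=1,2,\ldots$, agent $i$ receives a private signal $s^i_t$, chooses an action
$a^i_t$ from a finite set $A$, and then sees everyone's actions.

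\subsection{States and Signals}

The state $\Theta\in\{\bad,\good\}$ is good with prior probability
$p_0\in(0,1)$. Given $\Theta=\theta$, all signals are independent with law
$\mu_\theta$, and we write $\PP_\theta$ and $\EE_\theta$ for probability and
expectation. The laws $\mu_\good$ and $\mu_\bad$ are distinct and mutually
absolutely continuous. The log-likelihood ratio (LLR) of a signal,
$\ell=\log(\mathrm d\mu_\good/\mathrm d\mu_\bad)$, may be unbounded, but has
finite mean. Hence the Kullback--Leibler divergences
\[
D_\good=\EE_\good[\ell]\qquad\text{and}\qquad D_\bad=-\EE_\bad[\ell]
\]
are positive and finite.

\subsection{Actions and Payoffs}

All agents have the same payoff function, and an agent's expected payoff depends
only on her own action and the state. Each state $\theta$ has a unique optimal
action $\alpha^\theta$, and $\alpha^\good\neq\alpha^\bad$. Agent $i$ makes a
\emph{mistake} in period $t$ if $a^i_t\neq\alpha^\Theta$.

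\subsection{Agents' Behavior and Information}

In every period, each agent maximizes that period's expected payoff, given her
own signals and all past actions. Ties are broken by a fixed ordering of
$A$.\footnote{\citet{hmst} take the prior to be generic, so that ties have
probability zero and the rule for breaking them is irrelevant. We do not need
genericity.} Her action is therefore a function of the LLR $L$ of her information,
in which we do not include the prior. Expected payoffs are affine in the
posterior belief, and $\alpha^\bad$ is uniquely optimal in the bad state and
suboptimal in the good one. So there is a $K\in\mathbb R$ such that an agent
chooses $\alpha^\bad$ if $L<K$, and does not if $L>K$.

\section{Results}

\subsection{Autarky and Public Signals}

The benchmark is the rate
$\ra=\sup_{z\geq0}\big(-\log\EE_\good[\ee^{-z\ell}]\big)>0$. Its meaning is given
by the following classical fact \citep{chernoff}, which we use only in
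Corollary~\ref{cor:four}.

\begin{fact}\label{fact:public}
If $k\geq1$ agents see all of one another's signals, then each makes a mistake in
period $t$ with probability $\ee^{-k\ra t+o(t)}$.
\end{fact}

\subsection{Many Agents}

We prove Theorem 1 of \citet{hmst} in the following form.

\begin{thm}\label{thm:main}
Let $\rb=\min\{\EE_\good[\ell],-\EE_\bad[\ell]\}$. For every $n\geq 2$ there is an
$r<\rb$ such that, for every agent $i$ and all large enough $t$,
\[
\PP[a^i_t\neq\alpha^\Theta]\geq\ee^{-rt}.
\]
In particular, $\PP[a^i_t\neq\alpha^\Theta]\geq\ee^{-\rb t+o(t)}$, where $\rb$ does
not depend on $n$. If signals are normal with a common variance, then $\rb=4\ra$.
\end{thm}

Since $r<\rb$, comparison with Fact~\ref{fact:public} gives their corollary.

\begin{cor}\label{cor:four}
Let $k\geq\rb/\ra$. For every $n$, mistakes are eventually less likely among $k$
agents who share their signals than among $n$ agents who see only actions. For
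normal signals, $k=4$ suffices.
\end{cor}

\section{Learning Dynamics}

This section derives Theorem~\ref{thm:main} from three lemmas, which are proved in
the appendix. All random variables below are functions of a single agent's
signals $s_1,s_2,\ldots$, and we write $R_t=\ell(s_1)+\cdots+\ell(s_t)$ for her
private LLR. An event that depends on finitely many signals is null in both states
or in neither. We ignore such null events.

\subsection{Preliminaries}

Say that play \emph{follows} $h=(h_1,\ldots,h_t)\in A^t$ if all agents choose
$h_1$ in period $1$, all choose $h_2$ in period $2$, and so on. We claim that there
is a set $W(h)$, determined by the first $t$ signals, such that play follows $h$
exactly when every agent's signals lie in $W(h)$.

For the empty history, $W(h)$ is the whole space. Suppose that the claim holds for
$h\in A^t$. By conditional independence, an agent who has seen play follow $h$ has,
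in period $t+1$, the LLR
\begin{equation}\label{eq:llr}
R_{t+1}+(n-1)\log\rho(h),\qquad\text{where }
\rho(h)=\frac{\PP_\good[W(h)]}{\PP_\bad[W(h)]}.
\end{equation}
This is the same function of her own signals for every agent. The claim therefore
holds for the extended history $(h,\alpha)$, with $W(h,\alpha)$ the part of $W(h)$
on which \eqref{eq:llr} leads to the action $\alpha$.

\subsection{The Groupthink Event}

With bounded likelihood ratios, the prior may rule out $\alpha^\bad$ in the early
periods. The first lemma shows that a consensus on $\alpha^\bad$ can always form,
and that in the bad state it can last forever.

\begin{lem}\label{lem:history}
There are actions $h_1,h_2,\ldots$, a period $T\geq1$ and a $\delta>0$ such that
$h_t=\alpha^\bad$ for all $t\geq T$, and $\PP_\bad[W(h_1,\ldots,h_t)]\geq\delta$
for all $t$.
\end{lem}

Fix these actions, and put
\[
W_t=W(h_1,\ldots,h_t),\qquad\rho_t=\rho(h_1,\ldots,h_t),\qquad
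q_t=K-(n-1)\log\rho_t.
\]
By \eqref{eq:llr}, $q_t$ is the threshold for leaving the consensus in the next
period. That is, for $t\geq T-1$,
\begin{equation}\label{eq:threshold}
W_t\cap\{R_{t+1}<q_t\}\subseteq W_{t+1}\subseteq W_t\cap\{R_{t+1}\leq q_t\}.
\end{equation}
Conformity is evidence for the bad state, so it can only raise the threshold.
Hence an agent who has just conformed is also below the new threshold.

\begin{lem}\label{lem:below}
For $t\geq T$, we have $R_t\leq q_t$ on $W_t$.
\end{lem}

\subsection{Staying Below a Line}

The last lemma concerns a random walk only. It bounds the cost, in the good state,
of keeping the private LLR under a line.

\begin{lem}\label{lem:walk}
There are $\kappa\in(0,D_\good/n)$ and $c>0$ such that, with $\beta=(n-1)\kappa$,
\[
\PP_\good\big[R_j<\beta(j-1)\text{ for all }1\leq j\leq m\big]\geq
c\,\ee^{-\kappa m}\qquad\text{for all }m\geq0.
\]
\end{lem}

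\subsection{The Probability of Groupthink}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $t\geq T$, and choose $\tau\in\{T,\ldots,t\}$ to minimize $q_\tau-\beta\tau$.

\emph{Up to period $\tau$.} By minimality, $q_\tau\leq q_T+\beta\tau$, which is to
say that $\rho_\tau\geq\rho_T\,\ee^{-\kappa\tau}$. So by Lemma~\ref{lem:history},
\[
\PP_\good[W_\tau]=\rho_\tau\,\PP_\bad[W_\tau]\geq\delta\rho_T\,\ee^{-\kappa\tau}.
\]

\emph{After period $\tau$.} Suppose that $W_\tau$ occurs, and that
$R_{\tau+j}-R_\tau<\beta(j-1)$ for all $1\leq j\leq t-\tau$. By
Lemma~\ref{lem:below} and minimality again,
\[
R_{\tau+j}<q_\tau+\beta(j-1)\leq q_{\tau+j-1}\qquad\text{for all }1\leq j\leq t-\tau,
\]
and so $W_t$ occurs, by \eqref{eq:threshold}. Given the state, the signals after
period $\tau$ are independent of $W_\tau$. Thus Lemma~\ref{lem:walk} gives
\[
\PP_\good[W_t]\geq\PP_\good[W_\tau]\cdot c\,\ee^{-\kappa(t-\tau)}
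\geq c\delta\rho_T\,\ee^{-\kappa t}.
\]

If the state is good and every agent's signals lie in $W_t$, then everyone makes a
mistake in period $t$. Therefore
\[
\PP[a^i_t\neq\alpha^\Theta]\geq p_0\,\PP_\good[W_t]^n
\geq p_0(c\delta\rho_T)^n\,\ee^{-n\kappa t}.
\]
For any $r\in(n\kappa,D_\good)$, this exceeds $\ee^{-rt}$ once $t$ is large.
Exchanging the names of the states gives the same bound for some $r<D_\bad$, and
we take the smaller of the two rates.

Finally, for signals with law $\mathcal N(m_\theta,\sigma^2)$, both divergences
equal $D=(m_\good-m_\bad)^2/(2\sigma^2)$, and $\ell$ has law $\mathcal N(D,2D)$ in
the good state. Hence $\ra=\sup_{z\geq0}Dz(1-z)=D/4$, and $\rb=D=4\ra$.
\end{proof}

\section{Conclusion}

The groupthink bound follows from a single restart of a random walk, with no
knowledge of how the thresholds grow. We do not know whether an equally short
argument is available in two wider settings.
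\begin{enumerate}
\item When agents have different signal distributions, each has her own
thresholds, and these need not be lowest in the same period.
\item On an incomplete network the consensus is not publicly observed, and the
LLR no longer has the form \eqref{eq:llr}.
\end{enumerate}

\begin{thebibliography}{9}

\bibitem[Brandl(2025)]{brandl}
Florian Brandl. The social learning barrier. arXiv:2504.12136, 2025.

\bibitem[Chernoff(1952)]{chernoff}
Herman Chernoff. A measure of asymptotic efficiency for tests of a hypothesis
based on the sum of observations. \emph{Annals of Mathematical Statistics},
23(4):493--507, 1952.

\bibitem[Cram\'er(1938)]{cramer}
Harald Cram\'er. Sur un nouveau th\'eor\`eme-limite de la th\'eorie des
probabilit\'es. \emph{Actualit\'es Scientifiques et Industrielles}, 736:5--23, 1938.

\bibitem[Dvoretzky and Motzkin(1947)]{dm}
Aryeh Dvoretzky and Theodore Motzkin. A problem of arrangements.
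\emph{Duke Mathematical Journal}, 14(2):305--313, 1947.

\bibitem[Harel et~al.(2021)]{hmst}
Matan Harel, Elchanan Mossel, Philipp Strack, and Omer Tamuz. Rational groupthink.
\emph{Quarterly Journal of Economics}, 136(1):621--668, 2021. arXiv:1412.7172.

\bibitem[Huang et~al.(2024)]{hst}
Wanying Huang, Philipp Strack, and Omer Tamuz. Learning in repeated interactions
on networks. \emph{Econometrica}, 92(1):1--27, 2024.

\bibitem[Liu(2026)]{liu}
Shuo Li Liu. Faster than autarky. arXiv:2612.00118, 2026.

\bibitem[Rospuskova(2026)]{rospuskova}
Olga Rospuskova. Learning faster by watching others. arXiv:2612.04712, 2026.

\end{thebibliography}

\appendix

\section{The Random Walk Estimate}

\begin{proof}[Proof of Lemma~\ref{lem:walk}]
Let
\[
\gamma=\frac{D_\good}{D_\good+nD_\bad},\qquad
\nu=(1-\gamma)\mu_\good+\gamma\mu_\bad,\qquad
f=\log\frac{\mathrm d\nu}{\mathrm d\mu_\good}=\log(1-\gamma+\gamma\ee^{-\ell}).
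\]
Since $\gamma D_\bad<D_\good/n$, we can fix $\kappa$ strictly between these two
numbers. Write $\PP_\nu$ and $\EE_\nu$ for i.i.d.\ signals with law $\nu$. Then
\begin{align*}
\EE_\nu[\ell]&=(1-\gamma)D_\good-\gamma D_\bad=(n-1)\gamma D_\bad<\beta,\\
\EE_\nu[f]&=\EE_\good[f\ee^{f}]\leq\gamma\,\EE_\good[-\ell\ee^{-\ell}]
=\gamma D_\bad<\kappa,
\end{align*}
where the second line uses the convexity of $x\log x$. As $f$ is bounded below, it
is integrable.

Let $B_m$ be the event in the lemma. By the strong law of large numbers,
$\sup_j(R_j-\beta j)$ is finite $\PP_\nu$-almost surely. So for some integer
$J\geq1$, with positive probability $R_j<\beta(j+J-1)$ for all $j\geq1$. Also
$\PP_\nu[\ell<0]>0$, since $\EE_\bad[\ell]<0$. If $J$ signals with $\ell<0$ are
followed by such a sequence, then every $B_m$ occurs. Hence there is a $\pi>0$ with
$\PP_\nu[B_m]\geq\pi$ for all $m$.

By the law of large numbers, $F_m=f(s_1)+\cdots+f(s_m)$ is at most $\kappa m$ with
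$\PP_\nu$-probability tending to one. So for all large $m$,
\[
\PP_\good[B_m]=\EE_\nu\big[\ee^{-F_m}\mathbf 1_{B_m}\big]
\geq\ee^{-\kappa m}\,\PP_\nu[B_m\cap\{F_m\leq\kappa m\}]
\geq\frac{\pi}{2}\,\ee^{-\kappa m}.
\]
The equality shows that $\PP_\good[B_m]>0$ for every $m$, so a small enough $c$
covers the finitely many remaining values of $m$.
\end{proof}

\section{Many Agents}

\begin{proof}[Proof of Lemma~\ref{lem:history}]
The sets $W(h)$, $h\in A^t$, partition one agent's signal sequences, and each of
these partitions refines the previous one. So almost every signal sequence
determines actions $H_1,H_2,\ldots$ such that it lies in $W(H_1,\ldots,H_t)$ for all
$t$. These are the actions that would be played if every agent received this same
sequence.

Under $\PP_\bad$, the likelihood ratio $\rho(H_1,\ldots,H_t)$ is a nonnegative
martingale, and so is almost surely bounded. Meanwhile $R_t\to-\infty$, by the
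strong law. By \eqref{eq:llr}, the LLR that determines $H_{t+1}$ tends to
$-\infty$, and so almost surely $H_t=\alpha^\bad$ for all large $t$. Only countably
many action sequences end in this way. One of them, $(h_1,h_2,\ldots)$, therefore
has probability $\delta>0$, and $\PP_\bad[W(h_1,\ldots,h_t)]\geq\delta$ for all $t$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:below}]
By \eqref{eq:threshold}, $R_t\leq q_{t-1}$ on $W_t$, and $R_t\geq q_{t-1}$ on
$W_{t-1}\setminus W_t$. Since $\ee^{R_t}$ is the likelihood ratio of the first $t$
signals,
\[
\rho_t=\EE_\bad\big[\ee^{R_t}\mid W_t\big]\leq
\EE_\bad\big[\ee^{R_t}\mid W_{t-1}\big]=\rho_{t-1}.
\]
Hence $R_t\leq q_{t-1}\leq q_t$ on $W_t$.
\end{proof}

\end{document}
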